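\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tu}{\tau^{\mathrm{u}}}
\newcommand{\tc}{\tau^{\mathrm{c}}}
\newcommand{\td}{\tau^{\mathrm{d}}}

\begin{document}
\title{Bounded Cooperation Is Nearly Optimal for Wireless Distributed Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $M$ users that offload matrix multiplications to $K$ edge nodes (ENs) and download the results from the fastest $q$ of them. Li, Tao, Zhang, and Simeone gave a policy whose upload time is optimal and whose download time is within a factor $2(1+(K-r)\mu)$ of a lower bound, where $r$ is the number of ENs receiving each input and $\mu$ is the fractional storage size. This paper keeps their upload and computation times and lowers the factor to $1+1/\lfloor\mu(r-K+q)\rfloor$ for every feasible $(r,q)$. Their lower bound is therefore asymptotically exact as the redundancy $\mu(r-K+q)$ grows, uniformly in the network size. For $r=K$, the factor is also at most $7/5$. The main tool is an interference alignment method that differentiates signals with respect to the channel coefficients. With it, messages known to only $t$ ENs attain a fraction $t/(t+1)$ of the degrees of freedom of full cooperation. A new converse shows that the interference-free download time is attainable if and only if $\mu(r-K+q)\ge M$, so the earlier lower bound is not exact in general.
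\end{abstract}
\begin{IEEEkeywords}
Edge Computing, Coded Computing, Straggler, Interference Alignment, Cooperative X Channel
\end{IEEEkeywords}

\section{Introduction}
\textbf{Motivation and scope:} In mobile edge computing (MEC), a user that needs the product of its data with a large network-stored matrix uploads the data, waits for the edge nodes (ENs) to compute, and downloads the result. Redundant computation protects against straggling ENs. It also lets ENs that hold the same outputs transmit them jointly. Redundancy is paid for in storage and upload time, which raises the question studied here: \emph{How much redundancy is needed for the ENs to perform almost as well as a single multi-antenna transmitter?}

\textbf{Background and related works:} Li, Tao, Zhang, and Simeone \cite{LTZS} formulated the trade-off among the three latencies, building on \cite{ZS}. There are $M$ users and $K$ ENs. Each EN stores a fraction $\mu$ of the matrix, each input reaches $r$ ENs, and the fastest $q$ ENs transmit. Their policy cascades a maximum distance separable (MDS) code with a repetition code. Its upload time is optimal, and its download time is within a factor $2(1+(K-r)\mu)$ of a lower bound adapted from \cite{STS}.

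The downlink of that policy is a cooperative X channel, in which every set of $t$ transmitters has a message for every receiver. This channel is also central to cache-aided interference networks \cite{MNic,XTL,GENE}. Suppose there are $q$ transmitters, and let the interference-free delivery time be one. For $t=1$, the optimal time is $1+(M-1)/q$ \cite{CJ}. The scheme of Xu, Tao, and Liu \cite{XTL}, used in \cite{LTZS}, is optimal for $t=M-1$. For $1<t<M-1$, the best general result we know of is the time $1+(M-t)/q$ reported by Girgis \emph{et al.} \cite{GENE}.

When $M=q$ grows with $t$ fixed, these times tend to $2$, as they do without cooperation. The general optimality guarantee for transmitter caching is likewise a factor of $2$ \cite{STS,GENE}. If each user has one message held by one pair of transmitters, cooperation provably brings no gain in this limit \cite{EAV}. Recent work on the related MapReduce channel obtains cooperation gains with groups of about half the nodes \cite{BW}.

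\textbf{Overview and main contributions:} We show that groups of bounded size recover almost the whole cooperation gain, however large the network is. Write $p=r-K+q$.
\begin{itemize}
\item For the cooperative X channel, we achieve the time $M/s+(s-t)/(qt)$, where $t\le s=\min\{M,q\}$. This is within a factor $1+1/t$ of full cooperation, and is strictly below $1+(M-t)/q$ for $1<t<s$. A second scheme achieves $1+\binom{M-1}{t}/\binom{q}{t}$.
\item We combine these schemes with a storage code under which any $p$ ENs hold a repetition code of order $\mu p$. The download time is then within a factor $1+1/\lfloor\mu p\rfloor$ of the optimum for all feasible $(r,q)$, and within $7/5$ for $r=K$. The upload and computation times are those of \cite{LTZS}.
\item We prove that the optimal download time equals one exactly when $\mu p\ge M$. The converse covers all storage codes allowed by the model and all downlink codes, including nonlinear ones.
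\end{itemize}
We do not determine the optimal download time exactly for all parameters.

Section \ref{sec:model} gives the model and the results we quote. Section \ref{sec:main} states the new bounds, and Section \ref{sec:scheme} constructs the policy. Examples and conclusions follow in Sections \ref{sec:num} and \ref{sec:conc}. The Appendix contains the converse and the gap analysis.

Notations: $[a]=\{1,\dots,a\}$, $(x)^+=\max\{x,0\}$, $H_a=\sum_{k=1}^a1/k$, and $\F=\F_{2^B}$. A $t$-set is a set with $t$ elements. The function $\varphi$ on $[1,\infty)$ equals $1/t$ at each integer $t$ and is linear between consecutive integers.

\section{Problem Formulation}\label{sec:model}
\subsection{MEC Network Model}
We use the model of \cite{LTZS}. All nodes have one antenna. Each user $i\in[M]$ has $N$ input vectors $\mathbf u\in\F^n$ and wants the $N$ outputs $\mathbf{Au}$, where $\mathbf A\in\F^{m\times n}$. EN $k\in[K]$ stores $\mathbf E_k\mathbf A$, where $\mathbf E_k\in\F^{\mu m\times m}$ is chosen offline and $\mu\in[1/K,1]$.

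The channel coefficients are known to all nodes. They are i.i.d.\ over links and channel uses, with a density and a finite second moment. Variation over time is also used by the symbol-extension schemes invoked in \cite{LTZS}.

\subsection{Task Offloading Procedure}
\subsubsection{Task Assignment}
Each input is assigned to a set of ENs. Let $\gamma_{i,k}$ be the fraction of the inputs of user $i$ assigned to EN $k$. The \emph{repetition order} is $r=\frac1M\sum_{i,k}\gamma_{i,k}$.

\subsubsection{Input Uploading}
The users deliver the inputs to the assigned ENs in $T^{\mathrm u}$ uses of a shared Gaussian uplink, with power $P^{\mathrm u}$ each.

\subsubsection{Edge Computing}
EN $k$ computes $\mathbf E_k\mathbf{Au}$ for its assigned inputs in time $\mu mN\omega_k\sum_i\gamma_{i,k}$. The $\omega_k$ are i.i.d.\ exponential with mean $1/\eta$. The phase ends at the time $T^{\mathrm c}$ when $q$ ENs have finished. We call $q$ the \emph{recovery order} and these ENs the \emph{survivors}. Their set is denoted by $Q$.

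\subsubsection{Output Downloading}
Each survivor maps its computed values and the channel coefficients to a codeword of length $T^{\mathrm d}$ and average power at most $P^{\mathrm d}$. At channel use $l$, user $j$ receives
\[
Y_j(l)=\sum_{k\in Q}h_{jk}(l)X_k(l)+Z_j(l),\qquad Z_j(l)\sim\mathcal{CN}(0,1).
\]
A policy is feasible if the users recover their outputs with error probability tending to zero as $B\to\infty$. As in the converse of \cite{LTZS}, the download time must suffice for every $Q$, and the $MN$ outputs are treated as independent and uniform.

\subsection{Performance Metric}
The normalized uploading time (NULT) $\tu$, computation time (NCT) $\tc$, and downloading time (NDLT) $\td$ are the limits of
\[
\frac{T^{\mathrm u}\log P^{\mathrm u}}{NnB},\qquad \frac{\eta\,\E[T^{\mathrm c}]}{Nm},\qquad \frac{T^{\mathrm d}\log P^{\mathrm d}}{NmB}
\]
as $B$, then $m$, and then the powers tend to infinity. Let $\td_*(r,q)$ be the infimum of the NDLT over all feasible policies with orders $(r,q)$. Throughout,
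\[
p=r-K+q,\qquad s=\min\{M,q\},\qquad b=\max\{M,q\},\qquad \lambda=\mu rq/K.
\]
Note that $M/s=b/q$ and $\lambda\ge\mu p$.

We quote the following facts from \cite[Theorems 1 and 2 and their proofs]{LTZS}. The feasible pairs form the set $\mathcal R=\{(r,q)\in[K]^2:\mu p\ge1\}$. The \emph{symmetric assignment} divides each user's inputs equally among all $r$-sets of ENs. For any storage matrices, it achieves
\begin{equation}\label{eq:uc}
\tu_{\mathrm a}(r)=1+\frac{(M-1)r}{K},\qquad \tc_{\mathrm a}(r,q)=\frac{Mr\mu(H_K-H_{K-q})}{K}.
\end{equation}
Every feasible policy satisfies
\begin{align}
\tu&\ge\max_{k,\,i_0}\Big(1+\sum_{i\ne i_0}\gamma_{i,k}\Big)\ge\tu_{\mathrm a}(r),\label{eq:ulow}\\
\td&\ge\td_{\mathrm l}(r,q)\triangleq\max_{\sigma\in[s]}\frac{M-(M-\sigma)(q-\sigma)\lambda/q}{\sigma}\ge\frac Ms.\label{eq:dlow}
\end{align}
We call a policy \emph{upload-optimal} if $\tu=\tu_{\mathrm a}(r)$.

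The NDLT achieved in \cite{LTZS} is $\sum_{p_1,p_2}f(p_1,p_2)D_0(p_1,p_2)$. Here $f(p_1,p_2)$ is the fraction of the downloaded symbols whose input reached $p_1$ survivors and which are known to $p_2\le p_1$ of them. These symbols are spread equally over the $p_2$-sets in $Q$. The cost $D_0(p_1,p_2)$ equals $1$ for $p_2\ge M$, equals $1+1/\big(p_2\binom{p_1}{p_2}\big)$ for $p_2=M-1$, and otherwise is
\begin{equation}\label{eq:D0}
D_0(p_1,p_2)=\min\Big\{\frac M{p_2},\ 1+\min_{t\in[p_2]}\frac{M-t}{p_1-t+1}\Big\}.
\end{equation}

\section{Main Results}\label{sec:main}
This section outlines the scheme, states the inner bound and the converse, and compares them.

\subsection{Key Ideas}
Asymptotic interference alignment \cite{CJ} lets one regard signals as polynomials in variables $z_{jk}$ that stand for the channel coefficients. This view was also exploited in \cite{SA}. If EN $k$ sends the polynomial $x_k$, user $j$ learns the polynomial $\sum_kz_{jk}x_k$, and can therefore differentiate it. Let $\partial=\sum_{j,k}c_{jk}\,\partial/\partial z_{jk}$, and let EN $k$ send $\partial x_k$ in a second block. By the product rule, user $j$ obtains
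\[
\partial\Big(\sum_kz_{jk}x_k\Big)-\sum_kz_{jk}\,\partial x_k=\sum_kc_{jk}x_k .
\]
This is a channel whose coefficients $c_{jk}$ are chosen by the designer. The operation is an infinitesimal analogue of the pairing of channel states in ergodic alignment \cite{NGJV}.

In particular, one EN can imitate the channels of other ENs, and so supply the part of a zero-forcing transmission that would have come from ENs outside its group. Imitation consumes extra blocks. We let each imitation signal serve $t$ groups, using the subset pattern of coded caching \cite{MN}, which divides this cost by $t$.

Two further changes address the stragglers. All $q$ survivors transmit together. Moreover, the storage code retains its repetition order whichever ENs straggle.

\subsection{Bounds}
For a positive integer $t$, define
\begin{equation}\label{eq:D}
D(t)=\frac Ms+\frac{(s-t)^+}{qt}.
\end{equation}

\begin{theorem}[Inner bound]\label{thm:in}
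For every $(r,q)\in\mathcal R$, the triplet $(\tu_{\mathrm a}(r),\tc_{\mathrm a}(r,q),\td_{\mathrm a}(r,q))$ is achievable, where $\td_{\mathrm a}(r,q)$ is the least of
\begin{align}
\tau_1&=\frac Ms+\frac{s\varphi(\theta)-1}{q},\qquad \theta=\min\Big\{1+\frac Ms(\mu p-1),\,s,\,p\Big\},\label{eq:t1}\\
\tau_2&=1+\binom{M-1}{\lfloor\mu p\rfloor}\Big/\binom{q}{\lfloor\mu p\rfloor},\\
\tau_3&=\frac Ms+\frac sq\cdot\frac{2}{\lambda(1-1/(\mu p))}\qquad(\tau_3=\infty\text{ if }\mu p=1),\\
\tau_4&=\sum_{p_1,p_2}f(p_1,p_2)\min\{D(p_2),D_0(p_1,p_2)\}.
\end{align}
\end{theorem}
\begin{proof}See Section \ref{sec:scheme}.\end{proof}

The principal bound is $\tau_1$. The bound $\tau_2$ is useful when $q$ is much larger than $M$, and $\tau_3$ is useful when $\lambda$ is much larger than $\mu p$.

By $\tau_4$, the inner bound is never worse than that of \cite{LTZS}. Indeed, for $1<t<s$,
\begin{equation}\label{eq:strict}
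D(t)=1+\frac{M-s+(s-t)/t}{q}<1+\frac{M-t}{q},
\end{equation}
and the right side is at most \eqref{eq:D0} with $p_2=t$. Thus every term with $2\le p_2\le\min\{M-2,q-1\}$ is strictly reduced.

\begin{theorem}[Converse]\label{thm:out}
Let $M\ge2$ and $(r,q)\in\mathcal R$.
\begin{enumerate}
\item[(a)] Every upload-optimal policy with orders $(r,q)$ has NCT $\tc_{\mathrm a}(r,q)$.
\item[(b)] There is a constant $c>0$, depending only on $K$ and $M$, such that
\[
\td_*(r,q)\ge1+c\,(1-\mu p/M)^+ .
\]
\end{enumerate}
\end{theorem}
\begin{proof}See the Appendix.\end{proof}

Part (a) is a short consequence of \eqref{eq:ulow}. Part (b) needs a new argument, which uses the fact that $\F$ has characteristic two. It shows that \eqref{eq:dlow} is not always attainable, even with coded storage. For example, $M=2$, $K=r=q=3$, and $\mu=1/2$ give $\td_{\mathrm l}=1<\td_*$.

\subsection{Optimality}
\begin{lemma}[Optimality]\label{lem:opt}
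Let $(r,q)\in\mathcal R$.
\begin{enumerate}
\item[(a)] The multiplicative gap satisfies
\begin{equation}\label{eq:gap}
\frac{\td_{\mathrm a}}{\td_{\mathrm l}}\le1+\frac sb\min\Big\{\varphi(\mu p),\ \frac{2}{\lambda(1-1/(\mu p))}\Big\}\le1+\frac1{\lfloor\mu p\rfloor}.
\end{equation}
\item[(b)] If $r=K$, then $\td_{\mathrm a}/\td_{\mathrm l}\le7/5$.
\item[(c)] $\td_*=1$ if and only if $\mu p\ge M$.
\item[(d)] If $r=K$, $M\ge q$, and $\mu\ge1/q+(q-1)/M$, then $\td_*=M/q$.
\item[(e)] If $M=q$, $\mu p\ge2$, and $\lambda\le q/2$, then $1/(8\lambda)\le\td_*-1\le4/\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}See the Appendix.\end{proof}

Part (e) determines the loss relative to full cooperation up to an absolute constant. Now define the end-to-end time as in \cite{LTZS} by $\tu+\delta_c\tc+\delta_d\td$, with weights $\delta_c,\delta_d\ge0$. Theorem \ref{thm:out}(a) and Lemma \ref{lem:opt} immediately give the following.

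\begin{corollary}\label{cor}
Let $M\ge2$. Among upload-optimal policies with orders $(r,q)$, the policy of Theorem \ref{thm:in} has the optimal NCT. Its end-to-end time is within the factor \eqref{eq:gap} of their minimum, and within $7/5$ if $r=K$.
\end{corollary}

\begin{remark}
Without upload-optimality, $\tc_{\mathrm a}$ is not within any absolute constant of the least NCT. Take $\mu=1$, $K=2q$, and $r=q+1$, and assign all inputs to the same $r$ ENs. The other $q-1$ ENs finish at once, so the NCT is $M/r$, whereas $\tc_{\mathrm a}\ge M/4$.
\end{remark}

\subsection{Special Cases}
For $r=q=K$, the storage behind $\tau_1$ and $\tau_2$ is an uncoded placement up to a change of basis. These bounds therefore apply to transmitter caching over time-varying channels. There, \eqref{eq:dlow} is the lower bound of \cite{STS,XTL} for placements without inter-file coding, and Lemma \ref{lem:opt}(b) reduces the gap from $2$ to $7/5$.

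In the cooperative X channel with $M=q$ and $t=2$, formula \eqref{eq:D} gives more than $2/3$ of a degree of freedom (DoF) per user. This is consistent with the limit $1/2$ of \cite{EAV}, since here each user's data is split among many pairs.

For fixed $t<M$ and $q\to\infty$, Lemma \ref{lem:ext} below gives the time $1+O(q^{-t})$. The exponent is optimal for that channel, since \cite[Theorem 2]{GENE} implies the lower bound $1+(M-t)/\big(t\binom qt\big)$.

\section{Achievable Scheme}\label{sec:scheme}
This section proves Theorem \ref{thm:in}. Since $m\to\infty$, we ignore rounding when rows are divided into parts. Since $B\to\infty$ first, the field is large enough for all codes used.

\subsection{Task Assignment and Input Uploading}
We use the symmetric assignment and the uplink scheme of \cite{LTZS}. This gives \eqref{eq:uc}, with any unused storage filled by zero rows. Every input reaches at least $p$ survivors, and the assignment is invariant under permutations of $Q$.

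\subsection{Edge Computing}
Let $R_k$ be the row space of $\mathbf E_k$. An EN $k$ that has processed $\mathbf u$ knows the symbol $\mathbf e\mathbf{Au}$ for every $\mathbf e\in R_k$. The next code is essentially the symmetric-polynomial construction for conference keys \cite{Blundo}, and its bases are those of Chung--Yao interpolation \cite{CY}.

\begin{lemma}\label{lem:code}
For integers $1\le t\le p\le K$, there is a storage code with fractional size $t/p$ and the following property. For every $p$-set $U\subseteq[K]$, the space $\F^m$ has a basis divided equally among the $t$-sets $S\subseteq U$, such that the part belonging to $S$ lies in $\bigcap_{k\in S}R_k$.
\end{lemma}
\begin{proof}
By working on blocks of rows, we may assume $m=\binom pt$. Identify $\F^m$ with the homogeneous polynomials of degree $t$ in $y_0,\dots,y_{p-t}$. Choose distinct $a_1,\dots,a_K\in\F$ and put $\ell_k=\sum_{j=0}^{p-t}a_k^jy_j$. Any $p-t+1$ of these linear forms are independent. Let $R_k$ consist of the degree-$t$ multiples of $\ell_k$. Its dimension is $\binom{p-1}{t-1}=mt/p$.

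For a $t$-set $S\subseteq U$, the product $\ell_S=\prod_{k\in S}\ell_k$ lies in $R_k$ for each $k\in S$. The $p-t$ forms indexed by $U\setminus S$ vanish at a common nonzero point, and no other $\ell_k$ vanishes there. At this point $\ell_S$ is nonzero, while $\ell_{S'}$ is zero for every other $t$-set $S'\subseteq U$. Hence the $\binom pt$ products are independent.
\end{proof}

We call this the \emph{code of order $t$}. For each input, divide the blocks of rows equally among the $p$-sets $U$ of survivors that received it, and express each block of the output in the basis for $U$. By symmetry, the resulting symbols of each user are divided equally among the $t$-sets in $Q$, and each part is known to all members of its set. We call such data \emph{$t$-uniform}. By subdividing the parts, $t$-uniform data is also $t'$-uniform for every $t'\le t$.

\subsection{Output Downloading}
Label the survivors by $[q]$. Let $\cP=\C[z_{jk}:j\in[M],k\in[q]]$, and let $\cP_d$ be its subspace of polynomials of total degree at most $d$. The next lemma allows nilpotent matrices of our choice to be added to the channel coefficients.

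\begin{lemma}\label{lem:nil}
Let $\cV$ be a finite-dimensional complex vector space. Let $J_{jk}$ be pairwise commuting $\cP$-linear maps of $\cV\otimes\cP$ to itself, all strictly triangular in one basis of $\cV$. Suppose that each user has $\alpha$ streams. Stream $\xi$ is known to a set $S_\xi$ of ENs and has beamformers $x_{k,\xi}\in\cV\otimes\cP$, with $x_{k,\xi}=0$ for $k\notin S_\xi$. Define its signature at user $j$ by
\[
g_{j,\xi}=\sum_k(z_{jk}+J_{jk})x_{k,\xi}.
\]
Suppose that for each $j$ there is a subspace $\cI_j\subseteq\cV$ of dimension at most $\beta$ such that
\begin{enumerate}
\item[(i)] $g_{j,\xi}\in\cI_j\otimes\cP$ for all streams of the other users;
\item[(ii)] the signatures $g_{j,\xi}$ of the streams of user $j$ are linearly independent over $\cP$ modulo $\cI_j\otimes\cP$.
\end{enumerate}
Then the NDLT $1+\beta/\alpha$ is achievable when each user's data is divided equally among its streams.
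\end{lemma}
\begin{proof}
\emph{Step 1: Changing the channel.} Define a $\C$-linear map $\Theta$ on $\cV\otimes\cP$ by
\[
\Theta(v\otimes F)=F(z+J)v,\qquad v\in\cV,\ F\in\cP.
\]
The substitution is well defined because the maps $z_{jk}+J_{jk}$ commute. By construction,
\begin{equation}\label{eq:theta}
\Theta(z_{jk}x)=(z_{jk}+J_{jk})\Theta(x).
\end{equation}
Every term of $F(z+J)v-F(z)v$ contains a factor $J_{jk}$. By strict triangularity, $\Theta-\mathrm{id}$ is nilpotent, so $\Theta$ is invertible.

Let stream $\xi$ carry a polynomial $w_\xi\in\cP_d$ whose coefficients are data symbols. EN $k$ forms
\[
x_k=\Theta^{-1}\Big(\sum_\xi w_\xi x_{k,\xi}\Big),
\]
which involves only streams that it knows. Put $y_j=\sum_kz_{jk}x_k$. By \eqref{eq:theta}, $\Theta(y_j)=\sum_\xi w_\xi g_{j,\xi}$.

Let $d_0$ bound the degrees of the signatures. By (i), $y_j$ lies in a fixed complex vector space $\mathcal Y_j$ of dimension at most
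\[
T_d=\alpha\dim\cP_d+\beta\dim\cP_{d+d_0}.
\]
By (i) and (ii), the $\alpha\dim\cP_d$ data symbols of user $j$ are linear functions of $y_j$.

\emph{Step 2: Sending polynomials.} Choose linear functionals $\psi_1,\dots,\psi_{T_d}$ on $\cV$. Let $\mathbf H(l)=(h_{jk}(l))$. At channel use $l$, EN $k$ sends $\psi_l(x_k(\mathbf H(l)))$ multiplied by $\sqrt{P^{\mathrm d}}$ and by a positive normalizing factor. This factor depends on $\mathbf H(l)$, is common to all ENs, and enforces the power constraint. Up to this scaling and the noise, user $j$ receives $\psi_l(y_j(\mathbf H(l)))$.

No nonzero element of $\mathcal Y_j$ is annihilated by all functionals $y\mapsto\psi(y(\mathbf H))$. These functionals therefore span the dual of $\mathcal Y_j$, and some choice of $T_d$ of them is injective on $\mathcal Y_j$. Hence a maximal minor of the evaluation map is a nonzero polynomial in the $\psi_l$ and $\mathbf H(l)$. Fix the $\psi_l$ so that, for every $j$, this minor remains a nonzero polynomial in the $\mathbf H(l)$. It is then nonzero almost surely.

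\emph{Step 3: Rate.} After linear inversion, each desired symbol is observed without interference, in Gaussian noise of variance $V/P^{\mathrm d}$. Here $V$ depends only on the channel and is almost surely finite. Gaussian coding over many blocks gives that symbol the rate $\E\log(1+P^{\mathrm d}/V)$, which is at least $(1-o(1))\log P^{\mathrm d}$ by Fatou's lemma. The NDLT is thus at most $T_d/(\alpha\dim\cP_d)$. This tends to $1+\beta/\alpha$ as $d\to\infty$, because $\dim\cP_d=\binom{d+Mq}{Mq}$.
\end{proof}

We apply the lemma twice. Let $f_1,\dots,f_M$ be the standard basis of $\C^M$, and let $z_k=\sum_jz_{jk}f_j$ be the formal channel vector of EN $k$.

\begin{lemma}\label{lem:one}
Let $t\in[s]$. If a fraction $s/M$ of each user's data is $t$-uniform and the rest is $1$-uniform, then the NDLT $D(t)$ is achievable. In particular, $t$-uniform data can be delivered with NDLT $D(t)$ for every $t\in[q]$.
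\end{lemma}
\begin{proof}
Read EN indices modulo $q$. Below, $A$ ranges over the $(t-1)$-sets in $[s-1]$, and $C$ ranges over the $t$-sets in $[s-1]$. Let $\cV=\cV_0\oplus\cV_1$. The space $\cV_1$ has a basis $\mathsf m_{k,A}$ with $k\in[q]$. The space $\cV_0$ has a basis consisting of vectors $\mathsf a_C$ and vectors $\mathsf a_{i,A}$ with $s<i\le M$. Put
\[
\alpha=\dim\cV_1=q\binom{s-1}{t-1},\qquad \beta=\dim\cV_0=\binom{s-1}{t}+(M-s)\binom{s-1}{t-1}.
\]
Then $1+\beta/\alpha=D(t)$.

Write $J_k=\sum_jf_j\otimes J_{jk}$, and define
\begin{equation}\label{eq:J}
J_k\mathsf a_C=\sum_{c\in C}z_{k+c}\otimes\mathsf m_{k,C\setminus\{c\}},\qquad
J_k\mathsf a_{i,A}=f_i\otimes\mathsf m_{k,A},\qquad J_k\cV_1=0.
\end{equation}
The $J_{jk}$ are strictly triangular. They commute because all their pairwise products vanish. Take $\cI_j=\cV_0$ for every $j$.

Work modulo $\cV_0$, and list the signatures at the $M$ users as one element of $\cP^M\otimes\cV_1$. EN $k$ produces $z_k\otimes v$ with a beamformer $v\in\cV_1$, and produces $J_kv$ with a beamformer $v\in\cV_0$. The signatures that a group of ENs can produce form a $\cP$-module.

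Fix $(k,A)$ and consider the $t$-set $S=\{k\}\cup\{k+a:a\in A\}$. It directly produces $z_{k+c}\otimes\mathsf m_{k,A}$ for $c\in A\cup\{0\}$. For $c\in[s-1]\setminus A$, set $C=A\cup\{c\}$. By \eqref{eq:J},
\[
z_{k+c}\otimes\mathsf m_{k,A}=J_k\mathsf a_C-\sum_{a\in A}z_{k+a}\otimes\mathsf m_{k,C\setminus\{a\}},
\]
and every term on the right is produced by a member of $S$. In addition, EN $k$ alone produces $f_i\otimes\mathsf m_{k,A}$ for each $i>s$.

The matrix with columns $z_k,\dots,z_{k+s-1},f_{s+1},\dots,f_M$ has a nonzero determinant $\delta_k\in\cP$. By Cramer's rule, $S$ produces $\delta_kf_i\otimes\mathsf m_{k,A}$ for every $i\le s$.

For each $(k,A)$, give user $i$ one stream. Its signature is $\delta_kf_i\otimes\mathsf m_{k,A}$ if $i\le s$, and $f_i\otimes\mathsf m_{k,A}$ if $i>s$. Conditions (i) and (ii) of Lemma \ref{lem:nil} hold. Streams of the first $s$ users need $t$ ENs, and the other streams need one. Time sharing over all permutations of the users and of the ENs proves the first claim. The second follows by subdividing the data.
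\end{proof}

\begin{lemma}\label{lem:ext}
For $t\in[q]$, $t$-uniform data can be delivered with NDLT $1+\binom{M-1}{t}/\binom qt$.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_q$ be a basis of $\C^q$, and let $\cV=\bigwedge^t(\C^M\oplus\C^q)$. Let $\iota_j$ be contraction with the coordinate of $f_j$, that is, the antiderivation with $\iota_jf_i=\delta_{ij}$ and $\iota_je_k=0$. Define
\[
J_{jk}v=e_k\wedge\iota_jv .
\]
These maps commute, since $J_{jk}J_{j'k'}v=-e_k\wedge e_{k'}\wedge\iota_j\iota_{j'}v$ is unchanged when the two index pairs are exchanged. They are strictly triangular, since they increase the number of factors $e_k$. Let $\cI_j=\bigwedge^t\operatorname{span}\{f_{j'}:j'\ne j\}$, which has dimension $\binom{M-1}t$.

Fix a user $i$ and a set $S=\{k_1<\dots<k_t\}$. With an auxiliary variable $u$, put
\[
G(u)=(z_{k_1}+ue_{k_1})\wedge\dots\wedge(z_{k_t}+ue_{k_t}),\qquad \Omega(u)=f_i\wedge G(u).
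\]
Let $\Omega_{k_a}(u)$ be $(-1)^a$ times the product $\Omega(u)$ with the factor of index $k_a$ omitted. The product rules for $\iota_j$ and for $d/du$ give
\[
\iota_j\Omega=\delta_{ij}G+\sum_{k\in S}z_{jk}\Omega_k,\qquad \Omega'=\sum_{k\in S}e_k\wedge\Omega_k .
\]
The second identity implies $\iota_j\Omega'=-\sum_{k\in S}J_{jk}\Omega_k$. Therefore
\[
\sum_{k\in S}(z_{jk}+J_{jk})\Omega_k=\iota_j(\Omega-\Omega')-\delta_{ij}G .
\]

Let $\mathcal L$ be the linear map that replaces $u^a$ by $a!$. It satisfies $\mathcal L(\Omega-\Omega')=\Omega(0)$. Give stream $(i,S)$ the beamformers $\mathcal L\Omega_k$ for $k\in S$. Its signature at user $j$ is
\[
\iota_j\Omega(0)-\delta_{ij}\,\mathcal LG .
\]
The first term lies in $\cI_j\otimes\cP$, which proves (i). The component of $\mathcal LG$ in $\bigwedge^t\C^q$ is $t!\,e_{k_1}\wedge\dots\wedge e_{k_t}$. These components are independent as $S$ varies, which proves (ii) with $\alpha=\binom qt$.
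\end{proof}

\subsection{Inner Bound on the Download Latency}
\emph{The bound $\tau_1$.} Let $t\le\min\{s,p\}$ be an integer. Store a fraction $s/M$ of the rows with the code of order $t$, and the rest with the code of order $1$. The fractional storage used is $(1+\frac sM(t-1))/p$. By Lemma \ref{lem:one}, the NDLT is $M/s+(s/t-1)/q$.

Now divide the rows between $t=\lfloor\theta\rfloor$ and $t=\lceil\theta\rceil$ so that the mean of $t$ is $\theta$. The storage used is $(1+\frac sM(\theta-1))/p\le\mu$, and the NDLT is $\tau_1$.

\emph{The bound $\tau_2$.} Use the code of order $\lfloor\mu p\rfloor$ and Lemma \ref{lem:ext}.

\emph{The bound $\tau_3$.} We use a variant of the cascade in \cite{LTZS}. Let $\nu=\mu-1/p>0$, and encode $\mathbf A$ into $\mu m/\nu$ rows with an MDS code. For each $U\subseteq[K]$, store a fraction $\nu^{|U|}(1-\nu)^{K-|U|}$ of these rows at exactly the ENs in $U$. Each EN stores $\mu m$ rows.

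An input that reaches $p_1\ge p$ survivors yields $(1-(1-\nu)^{p_1})\mu m/\nu$ distinct coded symbols. This number is at least $m$, because
\[
1-(1-\nu)^p\ge\frac{p\nu}{1+p\nu}=\frac\nu\mu .
\]
Keep the same proportion of each available class so that $m$ symbols remain. The number of survivors that know a randomly chosen kept symbol is distributed as $X\sim\mathrm{Bin}(p_1,\nu)$ conditioned on $X\ge1$. We have
\[
\E\Big[\frac1X\,\Big|\,X\ge1\Big]\le\E\Big[\frac2{X+1}\,\Big|\,X\ge1\Big]\le\E\Big[\frac{2}{X+1}\Big]\le\frac2{\nu(p_1+1)} .
\]
By Vandermonde's identity, the average of $1/(p_1+1)$ over the inputs is
\[
\sum_{p_1}\frac{\binom q{p_1}\binom{K-q}{r-p_1}}{(p_1+1)\binom Kr}
\le\frac{\binom{K+1}{r+1}}{(q+1)\binom Kr}=\frac{K+1}{(q+1)(r+1)}\le\frac K{qr}.
\]
For each $t$, the kept symbols known to exactly $t$ survivors are $t$-uniform. Deliver them by Lemma \ref{lem:one}. Since $D(t)\le M/s+s/(qt)$, the NDLT is at most $M/s+(s/q)\cdot2K/(\nu qr)=\tau_3$.

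\emph{The bound $\tau_4$.} Use the storage code of \cite{LTZS}. The symbols of class $(p_1,p_2)$ are $p_2$-uniform. Deliver each class by the faster of Lemma \ref{lem:one} and the scheme of \cite{LTZS}. This completes the proof of Theorem \ref{thm:in}.

\section{Numerical Examples and Discussion}\label{sec:num}
Table \ref{tab} evaluates \eqref{eq:t1} at the four operating points reported in \cite[Section III-B]{LTZS}. At each point, the two policies have the same NULT and NCT.

\begin{table}[ht]
\centering
\caption{NDLT for $M=K=10$ and $\mu=3/5$}\label{tab}
\begin{tabular}{c|ccc}
\hline
$(r,q)$ & Policy of \cite{LTZS} & New bound $\tau_1$ & Lower bound $\td_{\mathrm l}$\\
\hline
$(6,6)$ & 3.62 & 2.333 & 1.667\\
$(6,10)$ & 2.44 & 1.183 & 1.071\\
$(9,4)$ & 3.51 & 2.583 & 2.500\\
$(9,8)$ & 2.14 & 1.325 & 1.250\\
\hline
\end{tabular}
\end{table}

For the $50\times50$ cooperative X channel with $t=25$, the sum DoF reported in \cite{GENE} is $33.33$. Lemma \ref{lem:one} gives $49.02$ at $t=25$, and already gives $33.78$ at $t=2$. For $M=10$, $q=40$, and $t=4$, Lemma \ref{lem:ext} reduces the delivery time from $1+(M-t)/q=1.15$ to less than $1.002$.

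These values are limits at high signal-to-noise ratio. Like other asymptotic alignment schemes, ours need very long symbol extensions and exact channel knowledge.

\section{Conclusions}\label{sec:conc}
Outputs shared by $t$ ENs suffice to come within a factor $1+1/t$ of full downlink cooperation in a network of any size. With a suitable storage code, this makes the download bound of \cite{LTZS} asymptotically exact as $\mu(r-K+q)$ grows, at no cost in upload or computation time. That bound is not exact in general, since an interference-free download requires $\mu(r-K+q)\ge M$.

The exact NDLT below this threshold remains open in general. Our guarantee is weakest when $r<K$ and $\mu(r-K+q)$ is close to one, where it approaches a factor of $2$. The trade-off for policies that are not upload-optimal also remains open.

\section*{Appendix: Proofs of Converse}
\subsection*{A. NCT of Upload-Optimal Policies}
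Let $L_k=\sum_i\gamma_{i,k}$. Averaging \eqref{eq:ulow} over $i_0$ gives $\tu\ge1+\frac{M-1}ML_k$ for every $k$. If $\tu=\tu_{\mathrm a}(r)$, then $L_k\le Mr/K$ for all $k$. Since $\sum_kL_k=Mr$, all loads equal $Mr/K$, as under the symmetric assignment. The NCT depends only on the loads, which proves Theorem \ref{thm:out}(a).

\subsection*{B. Lower Bound on NDLT}
We prove Theorem \ref{thm:out}(b) with $c=2^{-K-M2^K}/(M(K+1))$. By \eqref{eq:dlow}, we may assume $\mu p<M$. If $q<M$, then \eqref{eq:dlow} gives $\td_*\ge1+1/K$, so we also assume $q\ge M$.

Fix a feasible policy. Write $T=T^{\mathrm d}$, $P=P^{\mathrm d}$, and $L=NmB$. Let $W=(W_1,\dots,W_M)$ collect the users' outputs, so that each $W_j$ has $L$ bits. Let $\mathbf H$ collect all downlink coefficients, and let $\mathbf h_j(l)$ be the channel row of user $j$. Uplink errors have vanishing probability, so we may assume that the ENs have the correct inputs. For given $Q$ and $\mathbf H$, the transmitted codewords are then a function $X(W)=(X_k(W))_{k\in Q}$.

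The proof finds a large space of changes to one user's outputs whose effect on $X$ can be reconstructed from signals at the other users.

\emph{Step 1: The space of changes.} Some user $i$ has its inputs assigned to at most $r$ ENs on average. By Markov's inequality, a fraction at least $1/(K+1)$ of its inputs is assigned to at most $r$ ENs each. For each such input, some survivor set contains at most $p$ of its ENs. There are at most $2^K$ survivor sets. We can therefore fix $Q$ such that a fraction at least $2^{-K}/(K+1)$ of the inputs of user $i$ reaches at most $p$ survivors.

For $k\in Q$, let $\cN_k$ be the space of changes to $W_i$ that leave the values computed by EN $k$ unchanged. Thus $X_k(W+\Delta)=X_k(W)$ for $\Delta\in\cN_k$. Define
\[
\cN=\bigcap_{S\subseteq Q,\ |S|=M}\ \sum_{k\in S}\cN_k .
\]
All these spaces are direct products over the inputs of user $i$. For an input that reaches the set $U\subseteq Q$, the corresponding factor of $\cN$ has annihilator
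\[
\sum_{S\subseteq U,\ |S|=M}\ \bigcap_{k\in S}R_k .
\]
Choose a basis of this sum from the union of the intersections. Each basis vector lies in at least $M$ of the spaces $R_k$ with $k\in U$, and each $R_k$ contains at most $\mu m$ basis vectors. The annihilator therefore has dimension at most $|U|\mu m/M$. It follows that
\begin{equation}\label{eq:size}
\log|\cN|\ge\frac{1-\mu p/M}{(K+1)2^K}\,L .
\end{equation}

\emph{Step 2: A linear identity.} Let $\Delta$ be uniform on $\cN$ and independent of $(W,\mathbf H)$. For each $M$-set $S\subseteq Q$, fix a decomposition $\Delta=\sum_{k\in S}\Delta_{k,S}$, with $\Delta_{k,S}\in\cN_k$ a function of $\Delta$. There are $g=M\binom qM$ pairs $(k,S)$. For $a\in\F_2^g$, put
\[
W^a=W+\sum_{(k,S)}a_{k,S}\Delta_{k,S}.
\]
The map $a\mapsto W^a-W$ is additive because $\F$ has characteristic two. Each $W^a$ is uniform and agrees with $W$ outside user $i$. For each character $\chi:\F_2^g\to\{\pm1\}$, let
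\[
\widehat X(\chi)=2^{-g}\sum_a\chi(a)X(W^a).
\]

Let $a_S$ be the indicator vector of $\{(k,S):k\in S\}$. Then $W^{a+a_S}=W^a+\Delta$ for every $S$. Hence $\widehat X(\chi)=0$ unless $\chi(a_S)$ is the same for all $S$. Call $\chi$ \emph{odd} if $\chi(a_S)=-1$ for all $S$. Fourier inversion gives
\begin{equation}\label{eq:odd}
X(W)-X(W+\Delta)=2\sum_{\chi\text{ odd}}\widehat X(\chi).
\end{equation}

The codeword $X_k(W^a)$ does not depend on $a_{k,S}$. So $\widehat X_k(\chi)=0$ whenever $\chi$ equals $-1$ on the unit vector of some pair $(k,S)$. If $\chi$ is odd, every $M$-set $S$ contains such a $k$. Thus $\widehat X(\chi)$ is supported on a set of at most $M-1$ ENs, which depends only on $\chi$.

Almost surely, the channel matrix from this set to the $M-1$ users $j\ne i$ has full column rank at every time. Hence $\widehat X(\chi)(l)$ is a linear function of the values $\mathbf h_j(l)\widehat X(\chi)(l)$ with $j\ne i$. Together with \eqref{eq:odd}, this gives
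\begin{equation}\label{eq:id}
\mathbf h_i(l)X(W+\Delta)(l)=\mathbf h_i(l)X(W)(l)+\sum_a\sum_{j\ne i}c_{a,j}(l)\,\mathbf h_j(l)X(W^a)(l),
\end{equation}
where each $c_{a,j}(l)$ is a fixed, almost surely finite function of $\mathbf H(l)$ that does not depend on the code.

\emph{Step 3: Entropy bounds.} Let $Y$ and $Y'$ be the signals of user $i$ when the outputs are $W$ and $W+\Delta$, respectively. For $j\ne i$, let $Y_j^a$ be the signal of user $j$ when the outputs are $W^a$. Give all these signals independent noises. Put $\Phi=(W_i,\Delta)$ and $\Psi=((W_j)_{j\ne i},\mathbf H)$.

Let $P_l=\E[\|X(W)(l)\|^2\mid\mathbf H]$, so that $\sum_l\E P_l\le qTP$. Let $\widetilde Y$ be any one of the signals above, received by user $j$, and let $Z$ be a length-$T$ noise vector. The Gaussian entropy bound and Jensen's inequality give
\[
h(\widetilde Y\mid\mathbf H)-h(Z)\le\sum_l\E\log\big(1+\|\mathbf h_j(l)\|^2P_l\big)\le T\kappa,
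\]
where $\kappa=\log(1+qP)+\E\log(1+\|\mathbf h_j(l)\|^2)=\log P+O(1)$. In particular, $I(\Phi;Y\mid\Psi)\le T\kappa$. Since user $j$ decodes $W_j$ from $Y_j^a$, Fano's inequality also gives
\begin{equation}\label{eq:leak}
I(\Phi;Y_j^a\mid\Psi)\le h(Y_j^a\mid W_j,\mathbf H)-h(Z)\le T\kappa-L+o(L).
\end{equation}

By \eqref{eq:id}, $Y'(l)$ equals a linear function of $Y(l)$ and the $Y_j^a(l)$, plus noise of variance $V_l=2+\sum_{a,j}|c_{a,j}(l)|^2$. Therefore
\[
I\big(\Phi;Y'\mid Y,(Y_j^a)_{a,j},\Psi\big)\le\sum_l\E\min\big\{\log V_l,\ \log(1+\|\mathbf h_i(l)\|^2P_l)\big\}.
\]
Given $\epsilon>0$, choose $V_0\ge2$ with $\Pr(V_l>V_0)\le\epsilon$. Use the first term of the minimum when $V_l\le V_0$, and the second otherwise. By Jensen's inequality, the sum is at most
\[
T\big(\log V_0+O(1)+\epsilon\log(1+qP/\epsilon)\big).
\]
As $\epsilon$ is arbitrary, the sum is $T\cdot o(\log P)$, uniformly over codes.

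\emph{Step 4: Conclusion.} User $i$'s decoder recovers $W_i$ from $Y$ and $W_i+\Delta$ from $Y'$. Thus $(Y,Y',\mathbf H)$ determines $\Phi$ with vanishing error probability. The signals are independent given $(\Phi,\Psi)$. Fano's inequality, the chain rule, and Step 3 now give
\[
L+\log|\cN|\le T\kappa+(M-1)2^g(T\kappa-L)+T\cdot o(\log P)+o(L).
\]
Divide by $L$, use \eqref{eq:size}, and pass to the limit. We obtain
\[
\frac{1-\mu p/M}{(K+1)2^K}\le\big(1+(M-1)2^g\big)(\td-1).
\]
Since $g\le M2^K$, this proves Theorem \ref{thm:out}(b).

\subsection*{C. Multiplicative Gap Analysis}
We prove the five parts of Lemma \ref{lem:opt}.

\emph{(a)} By \eqref{eq:dlow}, $\td_{\mathrm l}\ge b/q$, while $q\tau_1=b+s\varphi(\theta)-1$. If $\theta=s$, then $\tau_1=b/q$. Otherwise $\theta\ge\mu p$, so $\tau_1/\td_{\mathrm l}\le1+(s/b)\varphi(\mu p)$. Dividing $\tau_3$ by $b/q$ gives the other term in \eqref{eq:gap}.

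\emph{(b)} Here $p=q$ and $\lambda=\mu q$. The claim follows as in (a) if $\theta=s$ or $\varphi(\theta)\le2/5$. Otherwise, put $x=\theta-1$. Then $0\le x<8/5$ and $\lambda=1+xs/M\le1+x$. We first check that
\begin{equation}\label{eq:elem}
\big(\varphi(\theta)-\tfrac25\big)(7x+2)\le2 .
\end{equation}
For $x\le1$, the left side is $\frac65+\frac{16}5x-\frac72x^2\le\frac{338}{175}$. For $1\le x<8/5$, it is at most $\frac1{10}\cdot\frac{66}5$.

Let $d=\lfloor s(\varphi(\theta)-2/5)\rfloor$ and $\sigma=s-d\in[s]$. By \eqref{eq:elem}, $d(7x+2)\le2s$, that is, $dx/\sigma\le2/7$. We have $(M-\sigma)(q-\sigma)=(b-\sigma)d$ and $Mq-(b-\sigma)d=\sigma(b+d)$. Hence \eqref{eq:dlow} gives
\[
q\td_{\mathrm l}\ge b+d-(b-s+d)\frac{dx}\sigma\ge\frac57(b+d)+\frac27s .
\]
Therefore $\frac75q\td_{\mathrm l}\ge b+d+\frac25s\ge b+s\varphi(\theta)-1=q\tau_1$.

\emph{(c)} If $\mu p\ge M$, then $q\ge p\ge M$. Thus $\theta=s=M$ and $\tau_1=1$, which matches \eqref{eq:dlow}. If $\mu p<M$, then $M\ge2$, and Theorem \ref{thm:out}(b) gives $\td_*>1$.

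\emph{(d)} The hypotheses give $\theta=s=q$. Hence $\tau_1=M/q$, which matches \eqref{eq:dlow}.

\emph{(e)} The upper bound follows from $\tau_3$. For the lower bound, let $d=\lfloor q/(2\lambda)\rfloor\ge q/(4\lambda)$, and take $\sigma=q-d$ in \eqref{eq:dlow}. Then
\[
\td_*-1\ge\frac{d(1-d\lambda/q)}{q-d}\ge\frac d{2q}\ge\frac1{8\lambda}.
\]

\end{document}
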